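\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\rs}[1]{#1^{\wedge}\!}
\newcommand{\hb}{\bar{h}}
\newcommand{\ub}{\bar{u}}

\title{Sums of distinct elements in cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  How large can a set of residues modulo $n$ be if some residue is not a sum of three distinct members of it? We give the exact answer for every $n \ge 11$, proving a conjecture of Bajnok. For general $n$, the answer was previously known only up to an error of $o(n)$. We also solve the Erd\H{o}s--Heilbronn problem for every modulus: we find the least possible number of sums of two distinct elements of an $m$-element subset of $\Z_n$. Here the formula conjectured by Bajnok is right for odd $n$, but has to be corrected for some even $n$.
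\end{abstract}

\maketitle

\section{Introduction}

Many questions in additive combinatorics ask how large a set must be before it contains a solution of a given linear equation. They tend to become much harder when the variables are required to be distinct. For a subset $A$ of an abelian group, let $kA$ be the set of sums of $k$ elements of $A$ and let $\rs{k}A$ be the set of sums of $k$ distinct elements of $A$. The minimum size of $2A$ over sets $A \subseteq \Z_p$ of a given size, with $p$ prime, was known to Cauchy. The corresponding bound $|\rs{2}A| \ge \min\{p, 2|A|-3\}$, conjectured by Erd\H{o}s and Heilbronn, was proved only in 1994, by Dias da Silva and Hamidoune~\cite{DiHa}. Soon afterwards, Alon, Nathanson, and Ruzsa~\cite{AlNaRu} found a proof by the polynomial method, and K\'arolyi~\cite{Ka} extended the bound to all finite abelian groups, with $p$ the least prime factor of the order. For composite moduli, these results say little about large sets.

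In this paper, we study sums of two and of three distinct elements modulo an arbitrary integer. As with sum-free sets, the answer for three summands depends on the following property of the modulus; the terminology is that of~\cite{GrRu, SaSu}.

\begin{dfn}
  The group $\Z_n$ has \emph{type I} if some prime congruent to $2$ modulo $3$ divides $n$. It has \emph{type I$(p)$} if $p$ is the least such prime.
\end{dfn}

Kneser's theorem shows that a set $A \subseteq \Z_n$ with $3A \ne \Z_n$ has at most $(1+\frac1p)\frac n3$ elements if $\Z_n$ has type I$(p)$, and at most $\frac n3$ elements if $\Z_n$ does not have type I. We consider the version of this question with distinct summands.

\begin{prob}
  \label{prob:main}
  Determine the largest size $M(n)$ of a set $A \subseteq \Z_n$ with $\rs{3}A \ne \Z_n$.
\end{prob}

The number $M(n)+1$ is called the \emph{restricted $3$-critical number} of $\Z_n$. For prime $n$, it is given by~\cite{DiHa}. For even $n \ge 12$, one has $M(n) = n/2$, by results of Roth and Lempel~\cite{RoLe} and of Gallardo, Grekos, Habsieger, Hennecart, Landreau, and Plagne~\cite{Ga}. The latter authors conjectured that $M(n) \le 2n/5 + O(1)$ for odd $n$. This was proved by Lev~\cite{Le02}, whose theorem applies to large sets of density above $5/13$. Bajnok~\cite{Ba15} gave constructions for all $n \ge 11$ and conjectured that they are optimal; see also~\cite[Section~E.3.1]{Ba18}. Recently, following work of Chen and Huang~\cite{ChHu}, Han and Ren~\cite{HaRe} used the arithmetic removal lemma to determine $M(n)$ up to an error of $o(n)$. Our first result is that Bajnok's conjecture is true.

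\begin{thm}
  \label{thm:critical}
  Let $n \ge 11$. If $\Z_n$ has type \textup{I}$(p)$, then
  \[
  M(n) = \left(1+\frac1p\right)\frac n3 +
  \begin{cases}
    2, & \text{if $n = p$ or $n = 15$,} \\
    1, & \text{if $n = 3p$ and $n \ne 15$,} \\
    0, & \text{otherwise.}
  \end{cases}
  \]
  If $\Z_n$ does not have type \textup{I}, then $M(n) = n/3+3$ when $9$ divides $n$, and $M(n) = \lfloor n/3 \rfloor + 2$ otherwise.
\end{thm}

We deduce Theorem~\ref{thm:critical} from our second result, which says that the requirement of distinctness has no effect once $|A|$ exceeds $n/3+3$.

\begin{thm}
  \label{thm:three}
  Suppose that $A \subseteq \Z_n$ satisfies $\rs{3}A \ne 3A$. Then $3|A| \le n+9$. Moreover, if $n$ is odd and divisible by neither $9$ nor $15$, then $3|A| \le n+7$.
\end{thm}

Both bounds are sharp, and none of the three conditions on $n$ can be dropped:
\begin{enumerate}
  \renewcommand{\theenumi}{\roman{enumi}}
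\item
  \label{ex:interval}
  An interval of length $m \ge 3$ has at most $3m-8$ sums of three distinct elements, so it misses a residue whenever $3m \le n+7$.
\item
  \label{ex:nine}
  If $n = 9k$, let $A$ be the preimage of $\{0, \ldots, k\} \subseteq \Z_{3k}$, so that $3|A| = n+9$. The only three-element subsets of $A$ whose sum is divisible by $3k$ are $\{0,3k,6k\}$ and $\{k,4k,7k\}$. Hence $6k \in 3A \setminus \rs{3}A$.
\item
  \label{ex:small}
  We have $0 \in 3A \setminus \rs{3}A$ when $A$ consists of the eight units of $\Z_{15}$, and also when $A = \{\pm1, \pm2, \pm4, \pm7\} \subseteq \Z_{16}$.
\end{enumerate}

Our third result concerns two summands. Eliahou, Kervaire, and Plagne~\cite{ElKePl} proved that the minimum of $|2A|$ over all $m$-element sets $A \subseteq \Z_n$ is
\[
\rho(n,m) = \min\big\{ (2\lceil m/d \rceil - 1) d \colon d \text{ divides } n \big\}.
\]
Bajnok~\cite{Ba16} conjectured that the minimum of $|\rs{2}A|$ is $\min\{\rho(n,m), 2m-4\}$ if $n$ and $m$ are both even, or if $2m-2$ divides $n$ and $m-1$ is not a power of two, and that it is $\min\{\rho(n,m), 2m-3\}$ in all other cases. These are indeed the only two possibilities, but the first occurs more often than predicted.

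\begin{thm}
  \label{thm:EH}
  Let $3 \le m \le n$ and let $e = \gcd(n, 2m-2)$. The minimum of $|\rs{2}A|$ over all $m$-element sets $A \subseteq \Z_n$ equals
  \[
  \begin{cases}
    \min\{\rho(n,m), 2m-4\}, & \text{if $e \nmid m-1$ and $e \notin \{4, 8, 16, \ldots\}$,} \\
    \min\{\rho(n,m), 2m-3\}, & \text{otherwise.}
  \end{cases}
  \]
\end{thm}

For example, if $n = 444$ and $m = 19$, then the minimum is $34$, whereas the conjectured value is $35$. Theorem~\ref{thm:EH} rests on the following statement, in which $A \dotplus B = \{a+b \colon a \in A,\ b \in B,\ a \ne b\}$.

\begin{thm}
  \label{thm:two}
  Suppose that $A, B \subseteq \Z_n$ satisfy $A \dotplus B \ne A+B$. Then
  \begin{equation}
    \label{eq:two}
    |A \dotplus B| \ge |A|+|B|-4.
  \end{equation}
  If equality holds, then $n$ is even, exactly two elements of $A+B$ lie outside $A \dotplus B$, and each of them has exactly two representations as $a+b$ with $a \in A$ and $b \in B$.
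\end{thm}

Inequality~\eqref{eq:two} and its strictness for odd $n$ form the cyclic case of one of Lev's conjectures on restricted sums~\cite{Le05}. These conjectures were studied by Pan and Sun~\cite{PaSu} and by Petrov~\cite{Pe}, and they are the subject of the very recent preprint~\cite{Three}, which works in general abelian groups. We claim no priority for that part of Theorem~\ref{thm:two}. What we need for even $n$ is the description of equality, on which Lev's conjectures are silent.

Our argument has parallels with the work of Samotij and Sudakov~\cite{SaSu}, who counted the Schur triples in sets that are too large to be sum-free. Two of their tools are the eigenvalues of the Cayley graph of the set, which control the number of triples, and Kneser's theorem, which passes to a quotient group. A plain count cannot produce a triple with distinct entries: a set of $n/3+O(1)$ residues may contain only $O(1)$ triples with a given sum, while a priori there could be linearly many degenerate ones. We therefore count triples with complex weights, chosen so that a long run of consecutive eigenvalues vanishes. The weights come from Lagrange interpolation, as in the coefficient formula of Laso\'n~\cite{La} and of Karasev and Petrov~\cite{KaPe}. Prescribing zeros of the Fourier transform is an idea of Tao~\cite{Ta}, which Guo and Sun~\cite{GuSu} applied to restricted sums. Those arguments end by showing that a certain coefficient is nonzero, and this can fail for composite moduli. The main new step here, Proposition~\ref{prop:corner}, shows that if a few such coefficients vanish, then there are no triples at all. Kneser's theorem can then be applied.

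\section{Counting triples with weights}
\label{sec:count}

This section contains the proof of the first assertion of Theorem~\ref{thm:three}. For a finite set $B \subseteq \C^\times$, define $h_k(B)$ by
\[
\sum_{k} h_k(B) X^k = \prod_{x \in B} (1-xX)^{-1},
\]
so that $h_0(B) = 1$ and $h_k(B) = 0$ for $k < 0$. We shall use the following classical identities.

\begin{lem}
  \label{lem:Lagrange}
  Let $B \subseteq \C^\times$ be finite and non-empty, let $F(X) = \prod_{x \in B}(X-x)$, and put $w(x) = 1/F'(x)$ and $W(l) = \sum_{x \in B} w(x)x^l$. Then
  \[
  W(l) = h_{l-|B|+1}(B) \ \text{ if $l \ge 0$}, \qquad W(l) = -\frac{h_{-1-l}(B^{-1})}{F(0)} \ \text{ if $l \le |B|-2$}.
  \]
  In particular, $W(l) = 0$ for $0 \le l \le |B|-2$.
\end{lem}

\begin{proof}
  Expand both sides of $1/F(X) = \sum_{x \in B} w(x)/(X-x)$ at infinity and at zero.
\end{proof}

Throughout this section and the next, we fix an $m$-element set $A \subseteq \Z_n$ with $3m \ge n+8$ and an element $g \in 3A \setminus \rs{3}A$. We let
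\[
r = 3m-n-3 \ge 5.
\]
Represent $g$ by an integer, chosen to be a multiple of $3$ if $3 \nmid n$, and identify each $a \in A$ with the complex number $e^{2\pi i(a-g/3)/n}$. Then every $x \in A$ satisfies $x^n = \lambda$, where $\lambda$ is a fixed cube root of unity, and $\lambda = 1$ if $3 \nmid n$. Our assumption on $g$ says that
\[
\cT = \{(x_1,x_2,x_3) \in A^3 \colon x_1x_2x_3 = 1\}
\]
is non-empty and that every triple in $\cT$ has two equal entries.

Let $F$, $w$, and $W$ be as in Lemma~\ref{lem:Lagrange} with $B = A$, and write $h_k = h_k(A)$. Since $A$ lies on the unit circle, $h_k(A^{-1})$ is the complex conjugate $\hb_k$. For integers $s$ and $t$, consider the weighted number of triples
\[
\Theta(s,t) = \sum_{(x_1,x_2,x_3) \in \cT} w(x_1)w(x_2)w(x_3) \, x_1^{s-m+1} x_2^{m-1-n-t}.
\]

\begin{lem}
  \label{lem:spectral}
  There is a finitely supported sequence $(N_i)_{i \in \Z}$ such that the function
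  \begin{equation}
    \label{eq:S}
    S(s,t) = \sum_{i} N_i \, h_{s-i} \, \hb_{t+i-r-1}
  \end{equation}
  satisfies $S(s,t) = \Theta(s,t)$ for all $s,t \ge 0$.
\end{lem}

\begin{proof}
  A product of three elements of $A$ is an $n$th root of unity. Hence, by orthogonality of characters,
  \[
  \Theta(s,t) = \frac1n \sum_{k=0}^{n-1} W(k+s-m+1) \, W(k+m-1-n-t) \, W(k).
  \]
  Only the terms with $k \ge m-1$ contribute. For these, and for $s,t \ge 0$, the first argument of $W$ is non-negative and the second is at most $m-2$. Apply Lemma~\ref{lem:Lagrange} to the first two factors and substitute $i = 2m-2-k$. This gives~\eqref{eq:S} with $N_{2m-2-k} = -W(k)/(nF(0))$ for $m-1 \le k \le n-1$, and $N_i = 0$ for all other $i$.
\end{proof}

When $\lambda = 1$, the numbers $W(k)$ are the eigenvalues of the Cayley digraph generated by $A$, with weight $w(x)$ on the arcs labelled $x$.

\begin{prop}
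  \label{prop:corner}
  We have $r \le 6$, and at least one of $N_0, N_1, N_2, N_3$ is nonzero.
\end{prop}

\begin{proof}
  Suppose that $r \ge 7$ or that $N_0 = \dots = N_3 = 0$. The product $(x_1-x_2)(x_1-x_3)(x_2-x_3)$ vanishes on $\cT$. Substituting $x_3 = 1/(x_1x_2)$ and expanding, we obtain
  \begin{multline}
    \label{eq:hexagon}
    \Theta(s+2,t-1) + \Theta(s-1,t+2) + \Theta(s-1,t-1) \\
    = \Theta(s-2,t+1) + \Theta(s+1,t-2) + \Theta(s+1,t+1).
  \end{multline}
  We claim that $S$ satisfies the same identity for all $s \in \Z$ and $t \in \{2,3,4\}$. For $s \ge 2$, this follows from Lemma~\ref{lem:spectral}. For $s \le 1$, each of the six arguments $(s',t')$ satisfies $s' \le 3$, $t' \le 6$, and $s'+t' \le 7$. The $i$th term of $S(s',t')$ vanishes unless $r+1-t' \le i \le s'$. There is no such $i$ if $r \ge 7$, and in any case every such $i$ lies in $\{0,1,2,3\}$. So all six values are zero.

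  Put $K_l = \hb_{l-r-1}$. In the field of formal Laurent series,
  \[
  \sum_s S(s,t) X^s = \Big(\sum_k h_k X^k\Big) \Big(\sum_i N_i K_{i+t} X^i\Big).
  \]
  Cancelling the first factor, we see that the function $(i,t) \mapsto N_iK_{i+t}$ also satisfies~\eqref{eq:hexagon} for $t \in \{2,3,4\}$. Define
  \begin{align*}
    Z &= \{(i,l) \in \Z^2 \colon 0 \le l-i \le 6 \text{ and } N_iK_l \ne 0\}, \\
    \Omega &= \{\pm(2,1), \pm(1,2), \pm(1,-1)\}.
  \end{align*}
  In the coordinates $(i,l) = (i,i+t)$, the identity implies that
  \begin{equation}
    \label{eq:not-one}
    \big|Z \cap ((i,l)+\Omega)\big| \ne 1 \qquad \text{whenever $2 \le l-i \le 4$.}
  \end{equation}

  We now show that the finite set $Z$ is empty. Suppose not, and let $a$ and $b$ be the smallest first coordinate and the smallest second coordinate of its points. If $(a,l)$ and $(i,b)$ lie in $Z$, then $0 \le b-i \le b-a \le l-a \le 6$. As $N_a$ and $K_b$ are nonzero, it follows that $(a,b) \in Z$.

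  There is no $(a,l) \in Z$ with $1 \le l-a \le 3$, since it would be the only point of $Z$ in $(a-2,l-1)+\Omega$. Similarly, there is no $(i,b) \in Z$ with $3 \le b-i \le 5$, since it would be the only point of $Z$ in $(i-1,b-2)+\Omega$. Thus $b-a \in \{0,6\}$.

  If $b-a = 0$, then the first of these observations gives $K_{b+2} = K_{b+3} = 0$. The only points of $(a-1,b+1)+\Omega$ with first coordinate at least $a$ are $(a,b)$, $(a+1,b+2)$, and $(a,b+3)$, so~\eqref{eq:not-one} fails. If $b-a = 6$, then the second observation gives $N_{a+2} = N_{a+3} = 0$. The only points of $(a+1,b-1)+\Omega$ with second coordinate at least $b$ are $(a,b)$, $(a+2,b+1)$, and $(a+3,b)$, so~\eqref{eq:not-one} fails again.

  Hence $Z$ is empty, and $\Theta(s,t) = 0$ for all $s \ge 0$ and $0 \le t \le 6$. The sequences $(x^s)_{s \ge 0}$ with $x \in A$ are linearly independent. Therefore, for each fixed $x_1 \in A$,
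  \[
  \sum_{x_2,x_3 \colon (x_1,x_2,x_3) \in \cT} w(x_2)w(x_3) \, x_2^{m-1-n} \cdot x_2^{-t} = 0 \qquad \text{for $0 \le t \le 6$.}
  \]
  This sum has at most four terms, because $x_2 = x_1$, $x_2 = x_1^{-2}$, or $x_2^2 = x_1^{-1}$. The terms have distinct $x_2$ and nonzero coefficients, so Vandermonde's determinant shows that the sum is empty. Thus $\cT = \emptyset$, a contradiction.
\end{proof}

The inequality $r \le 6$ is the same as $3m \le n+9$.

\section{The two borderline sizes}
\label{sec:borderline}

Here we complete the proof of Theorem~\ref{thm:three}. We keep the notation of Section~\ref{sec:count}, so $r \in \{5,6\}$. The plan is to compute the first few $h_k$ from Lemma~\ref{lem:spectral} and then to show that their values are incompatible with the action of the Galois group.

\begin{lem}
  \label{lem:system}
  We have $\lambda = 1$. After multiplying $(N_i)$ by a nonzero constant, there are sequences $(\alpha_k)$ and $(\beta_k)$, with $\alpha_k = \beta_k = 0$ for $k < r$ and $\alpha_r = \beta_r = 1$, such that
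  \begin{equation}
    \label{eq:system}
    \alpha_{2s+t-r} - \beta_{s+2t-r} - \beta_{s-t} = \sum_{j=0}^{\ell} N_{s-j} \, h_j \, \hb_{\ell-j}
  \end{equation}
  whenever $s \ge t \ge 0$ and $\ell = s+t-r-1 \ge 0$. These equations remain true if we exchange $\alpha$ with $\beta$ and $h$ with $\hb$, and replace each $N_i$ by $-N_{r+1-i}$.
\end{lem}

\begin{proof}
  Each triple in $\cT$ is a permutation of some $(x,x,x^{-2})$. For every $x \in A$ with $x^{-2} \in A$, let $c_x = w(x)^2w(x^{-2})$ if $x^3 \ne 1$ and $c_x = w(x)^3/3$ if $x^3 = 1$. With $\nu(k) = \sum_x c_xx^k$, we have
  \begin{equation}
    \label{eq:nu}
    \Theta(s,t) = \nu(r-2s-t) + \lambda^{-1}\nu(s-t) + \lambda\,\nu(s+2t-r).
  \end{equation}
  We shall use nothing about $\nu$ except~\eqref{eq:nu}, so we may modify $\nu$ in any way that preserves it. The three arguments of $\nu$ in~\eqref{eq:nu} sum to zero. By Lemma~\ref{lem:spectral}, $\Theta(s,t) = 0$ when $s,t \ge 0$ and $s+t \le r$. We first use these equations to arrange that $\nu(k) = 0$ for $|k| < r$.

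  Suppose that $r = 5$. Then $3 \nmid n$, so $\lambda = 1$, and the three arguments are distinct modulo $3$. We may thus add to $\nu$ any multiple of $k \mapsto k$ and any $3$-periodic function with mean zero. Since $\nu(-1)+\nu(0)+\nu(1) = \Theta(2,1) = 0$, we can make $\nu$ vanish at $-1, 0, 1, 2$. The equations at $(1,1)$, $(2,0)$, $(0,2)$, $(1,0)$, $(0,1)$ now show in turn that $\nu$ vanishes at $-2, -3, 3, -4, 4$.

  Suppose that $r = 6$. Then the three arguments are congruent modulo $3$. If $\lambda = 1$, we may add $k \mapsto k\chi(k)$ for any $3$-periodic $\chi$. This lets us make $\nu$ vanish at $-1, 1, 3$, and $3\nu(0) = \Theta(2,2) = 0$. If $\lambda \ne 1$, we may add any $3$-periodic function. This lets us make $\nu$ vanish at $-1, 0, 1$, and then $(1-\lambda^{-1})\nu(3) = \Theta(1,1) - \Theta(3,0) = 0$. In both cases, the equations at $(2,1)$, $(1,2)$, $(1,1)$, $(2,0)$, $(0,2)$, $(1,0)$, $(0,1)$ show in turn that $\nu$ vanishes at $-2, 2, -3, -4, 4, -5, 5$.

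  For both values of $r$, the equation at $(0,0)$ now reads $\nu(r) + \lambda\nu(-r) = 0$. For $0 \le i \le r+1$, Lemma~\ref{lem:spectral} at $(i,r+1-i)$ and at $(i,r+2-i)$ gives
  \begin{align}
    N_i &= \nu(-1-i) + \lambda^{-1}\nu(2i-r-1) + \lambda\nu(r+2-i), \label{eq:level0} \\
    N_i\hb_1 + N_{i-1}h_1 &= \nu(-2-i) + \lambda^{-1}\nu(2i-r-2) + \lambda\nu(r+4-i). \label{eq:level1}
  \end{align}
  Assume that $\nu(r) = 0$. Then $N_2 = \dots = N_{r-1} = 0$ by~\eqref{eq:level0}. Taking $i = 3$ and $i = r-1$ in~\eqref{eq:level1} gives $\nu(r+1) = \nu(-r-1) = 0$, whence $N_1 = 0$. Taking $i = 2$ then gives $\nu(r+2) = 0$, whence $N_0 = 0$. This contradicts Proposition~\ref{prop:corner}, so $\nu(r) \ne 0$.

  If $r = 6$, then $N_3 = N_4 = 0$ by~\eqref{eq:level0}, and~\eqref{eq:level1} with $i = 4$ gives $\nu(-6) + \lambda\nu(6) = 0$. Together with $\nu(6) + \lambda\nu(-6) = 0$, this forces $\lambda^2 = 1$ and hence $\lambda = 1$.

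  Finally, divide $\nu$ and $(N_i)$ by $\nu(-r)$, and put $\alpha_k = \nu(-k)$ and $\beta_k = -\nu(k)$ for $k \ge 0$. Then~\eqref{eq:system} is Lemma~\ref{lem:spectral} at $(s,t)$, and the exchanged equation is the negative of Lemma~\ref{lem:spectral} at $(t,s)$.
\end{proof}

We refer to equation~\eqref{eq:system} as $[s,t]$. Each formula for $\alpha_k$ that we derive comes with a mirror formula for $\beta_k$, which we use without further comment.

Since $\lambda = 1$, the set $A$ consists of $n$th roots of unity. Let $p_k = \sum_{x \in A} x^k$ and recall Newton's identities $kh_k = \sum_{j=1}^k p_jh_{k-j}$. In particular,
\[
p_1 = h_1, \qquad p_2 = 2h_2-h_1^2, \qquad p_3 = 3h_3-3h_1h_2+h_1^3.
\]
For $j$ coprime to $n$, let $\sigma_j$ be the automorphism of the $n$th cyclotomic field that raises each $n$th root of unity to the power $j$. Then $\sigma_j(p_k) = p_{jk}$. If $n$ is odd and $z$ is a nonzero element of this field, then
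\begin{equation}
  \label{eq:Frobenius}
  \sigma_2(z) = z^2 \quad \Longrightarrow \quad z^n = 1.
\end{equation}
Indeed, iterating $\sigma_2$ gives $z^{2^k} = z$ for some $k \ge 1$, so $z$ is a root of unity of odd order, and all such roots in our field are $n$th roots of unity.

\begin{proof}[{Proof of Theorem~\textup{\ref{thm:three}}}]
  It remains to reach a contradiction when $r \in \{5,6\}$ and $n$ is odd and divisible by neither $9$ nor $15$. Write $u = h_1$.

  \medskip
  \textsc{Case 1.} $r = 5$.
  \smallskip

  Here $n$ is coprime to $6$. Equations $[3,3]$ and $[4,2]$ give $N_3 = 0$, $N_4 = 1$, and, by symmetry, $N_2 = -1$. From $[4,3]$, $[5,1]$, $[5,2]$, $[6,0]$, and $[6,1]$, we obtain
  \begin{gather*}
    \alpha_6 = N_5 = 1+\ub, \qquad \alpha_7 = u+\ub+\ub^2, \\
    N_6 = \ub^2+\ub-1, \qquad \alpha_8 = 1 + \ub N_6 + u(1+\ub).
  \end{gather*}
  Equation $[5,3]$ reads $\alpha_8-\beta_6 = (1+\ub)\hb_2 + u\ub$, that is, $(1+\ub)\hb_2 = \ub N_6$. Hence $u \ne -1$ and
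  \begin{equation}
    \label{eq:sigma2}
    h_2 = u^2 - \frac{u}{1+u}, \qquad \sigma_2(u) = p_2 = u^2-2+\frac{2}{1+u}.
  \end{equation}
  In particular $u \ne -2$, as $\sigma_2$ fixes rational numbers. Equation $[4,4]$ reads $\ub^2-u^2 = \hb_2-h_2$. So $u/(1+u)$ is real, and hence so are $u$ and $h_2$. Now $\beta_8 = 1+2u^2+u^3$, and $[6,2]$ gives
  \[
  \alpha_9 = 1 + (N_6+1)h_2 + (1+u)u^2 = 1+2u^3+u^4.
  \]
  Equation $[7,0]$ reads $\alpha_9-\beta_7 = (N_7+N_6)u$, which is false for $u = 0$. Thus $u \ne 0$. Finally, $[5,4]$ reads
  \[
  u^4+u^3-2u^2 = (1+u)\hb_3 + uh_2 - h_3.
  \]
  As $u \ne -2$, taking imaginary parts shows that $h_3$ is real. Therefore $h_3 = u^3+u^2-2u-h_2$ and
  \[
  \sigma_3(u) = p_3 = 4u^3+3u^2-6u-3(1+u)h_2 = u^3-3u.
  \]

  Write $u = \zeta+\zeta^{-1}$ with $\zeta \in \C^\times$. Then $\sigma_3^k(u) = \zeta^{3^k}+\zeta^{-3^k}$ for all $k$. Since $\sigma_3$ has finite order, $\zeta$ is a root of unity. Let $\zeta = \zeta_1\zeta_2$, where $\zeta_1$ has odd order and the order of $\zeta_2$ is a power of two. If the latter order were at least $4$, some automorphism would fix all roots of unity of odd order and send $\zeta_2$ to $-\zeta_2$. It would both fix $u$ and send it to $-u$, which is impossible. So $\zeta_2 = \pm1$. Extending $\sigma_2$ so that it squares $\zeta_1$, we get $\sigma_2(u) = \zeta_2(u^2-2)$. By~\eqref{eq:sigma2}, we must have $\zeta_2 = -1$ and $u^3+u^2-2u-1 = 0$. The last equation implies that $\zeta^7 = 1$, which contradicts $\zeta_2 = -1$.

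  \medskip
  In the two remaining cases $r = 6$, so $n = 3n'$ with $n'$ coprime to $30$. Equations $[4,3]$ and $[5,2]$ and their mirror images give $N_3 = N_4 = 0$, $N_5 = 1$, and $N_2 = -1$. From $[5,3]$, $[6,1]$, $[6,2]$, $[7,0]$, $[5,4]$, $[6,3]$, and $[7,2]$, we obtain
  \begin{equation}
    \label{eq:six}
    \begin{gathered}
      \alpha_7 = N_6 = \ub, \qquad \alpha_8 = u+\ub^2, \qquad N_7 = \hb_2 = \ub^2, \\
      \alpha_9 = 1+u\ub+\ub^3, \qquad \alpha_{10} = u^2+u\ub^2+\ub^4.
    \end{gathered}
  \end{equation}

  \medskip
  \textsc{Case 2.} $r = 6$ and $u \ne 0$.
  \smallskip

  Since $\sigma_2(u) = 2h_2-u^2 = u^2$, we have $u^n = 1$ by~\eqref{eq:Frobenius}. Thus $u\ub = 1$ and $p_4 = u^4$. Equation $[6,4]$ reads $\alpha_{10}-\beta_8 = \ub\hb_3+u\ub^2$, so $h_3 = u^3-1$. Newton's identities then give $p_3 = u^3-3$ and $h_4 = u^4-u$. Next, $[7,3]$ gives $\alpha_{11} = \ub^5+2u$, and $[6,5]$ becomes
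  \[
  \ub^5+u-u^4-\ub^2 = \ub\hb_4+u\hb_3-h_4 = \ub^5-u^4.
  \]
  Hence $u^3 = 1$. The set $\ub A$ satisfies all our assumptions, so we may replace $A$ by it and assume that $u = 1$. Then $p_1 = p_2 = p_4 = p_5 = 1$, because $n$ is coprime to $10$, and $p_3 = p_6 = -2$. Consequently,
  \[
  h_1 = h_2 = 1 \qquad \text{and} \qquad h_3 = h_4 = h_5 = h_6 = 0.
  \]
  By~\eqref{eq:six} and $[7,4]$, we have $\alpha_9 = \beta_9 = 3$ and $\alpha_{12} = \beta_{12} = 4$. The right-hand side of~\eqref{eq:system} vanishes when $\ell \in \{5,6\}$. So $[12,0]$ gives $\alpha_{18} = \beta_6+\beta_{12} = 5$, while $[11,2]$ gives $\alpha_{18} = 2\beta_9 = 6$, a contradiction.

  \medskip
  \textsc{Case 3.} $r = 6$ and $u = 0$.
  \smallskip

  As $n$ is coprime to $10$, we have $p_k = 0$ for $k \in \{1,2,4,5,8\}$. By Newton's identities, $h_k = 0$ for the same $k$ and, writing $v = h_3 = p_3/3$,
  \begin{equation}
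    \label{eq:h6h9}
    h_6 = \frac{\sigma_2(v)+v^2}{2}, \qquad h_9 = \frac{p_9}{9}+\frac{p_3p_6}{18}+\frac{p_3^3}{162}.
  \end{equation}
  The right-hand side of~\eqref{eq:system} vanishes when $\ell \in \{4,5,8\}$. Thus~\eqref{eq:six}, $[7,4]$, $[9,3]$, and $[12,3]$ yield
  \begin{equation}
    \label{eq:alphas}
    \alpha_9 = \beta_9 = 1, \qquad \alpha_{12} = \beta_{12} = 1, \qquad \alpha_{15} = \beta_{15} = 2, \qquad \alpha_{21} = 2.
  \end{equation}
  Equation $[5,5]$ says that $v$ is real, while $[8,2]$ and $[8,5]$ read
  \[
  (N_8+1)v = -1 \qquad \text{and} \qquad N_8\hb_6+v^2-h_6 = 1.
  \]
  By the first of these, $v \ne 0$ and $N_8$ is a real number other than $-1$. By the second, $h_6$ is real and $(2v+1)h_6 = v^3-v$. So $2v+1 \ne 0$ and, by~\eqref{eq:h6h9}, $\sigma_2(v) = -(v^2+2v)/(2v+1)$. Equivalently, each primitive cube root of unity $\omega$ satisfies
  \[
  \sigma_2(v-\omega) = -\frac{(v-\omega)^2}{2v+1}.
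  \]
  The number $z = (v-\omega)/(v-\omega^2)$ therefore satisfies $\sigma_2(z) = z^2$, and $z^n = 1$ by~\eqref{eq:Frobenius}. Choose $j$ with $j \equiv -1 \pmod 3$ and $j \equiv 1 \pmod{n'}$. Since $p_3$ is a sum of $n'$th roots of unity, $\sigma_j$ fixes $v$, and so $z^j = \sigma_j(z) = z^{-1}$. As $\gcd(n,j+1) = 3$ and $z \ne 1$, we get $z \in \{\omega,\omega^2\}$, that is, $v \in \{-1,0\}$.

  Thus $v = -1$ and $p_3 = -3$. Both $p_6$ and $p_9$ are conjugates of $p_3$, because $n'$ is coprime to $6$. So they too equal $-3$, and~\eqref{eq:h6h9} gives $h_6 = h_9 = 0$. The right-hand side of~\eqref{eq:system} now vanishes for $\ell = 9$, and $[11,5]$ gives $\alpha_{21} = \beta_{15}+\beta_6 = 3$. This contradicts~\eqref{eq:alphas}.
\end{proof}

\section{The critical number}

We now derive Theorem~\ref{thm:critical}. Write $\Stab(X)$ for the subgroup $\{g \colon X+g = X\}$. We use Kneser's theorem~\cite{Kn} in the following form.

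\begin{thm}
  \label{thm:Kneser}
  Let $A$ be a non-empty subset of a finite abelian group, let $k \ge 2$, and let $H = \Stab(kA)$. Then $|kA| \ge k|A+H|-(k-1)|H|$. If $k = 2$ and $|2A| < 2|A|$, then equality holds.
\end{thm}

\begin{proof}[{Proof of Theorem~\textup{\ref{thm:critical}}}]
  Let $A$ be a largest set with $\rs{3}A \ne \Z_n$ and put $\delta = 3|A|-n$. If $3A \ne \Z_n$, then $H = \Stab(3A)$ satisfies $|3A| \le n-|H|$, and Theorem~\ref{thm:Kneser} gives $3|A+H| \le n+|H|$. So either $\delta \le 0$, or the index of $H$ is congruent to $2$ modulo $3$. In the latter case, $\Z_n$ has type I$(p)$ for some $p$, and $\delta \le |H| \le n/p$. If $3A = \Z_n$, then Theorem~\ref{thm:three} applies.

  Suppose that $\Z_n$ does not have type I, so that $n$ is coprime to $10$. Then $\delta \le 9$, and $\delta \le 7$ unless $9$ divides $n$. Examples~\eqref{ex:interval} and~\eqref{ex:nine} give matching lower bounds. It remains to note that $\lfloor (n+7)/3 \rfloor = \lfloor n/3 \rfloor+2$, as $n \not\equiv 2 \pmod 3$.

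  Suppose that $\Z_n$ has type I$(p)$ and let $k = n/p$. The preimage of $\{0, \ldots, (p-2)/3\} \subseteq \Z_p$ shows that $\delta \ge k$. Moreover, $\delta \equiv k \pmod 3$ and $\delta \le \max\{k,9\}$. Hence $\delta = k$ if $k \ge 7$. For even $n$, this leaves only $n = 12$, and $M(12) = 6$ by~\cite{Ga, RoLe}. For odd $n$, it leaves $n = p$, $n = 3p$, and $n = 25$. If $n = 15$, then $\delta = 9$ by Example~\eqref{ex:small}. In the other cases $\delta \le 7$, and Example~\eqref{ex:interval} shows that $\delta$ equals $7$, $6$, and $5$, respectively. The theorem follows, as $M(n) = (1+\frac1p)\frac n3+\frac{\delta-k}{3}$.
\end{proof}

\section{Sums of two distinct elements}

This section is devoted to Theorems~\ref{thm:two} and~\ref{thm:EH}. We again use the weights of Lemma~\ref{lem:Lagrange}, now to count the Schur triples $(a,b,a+b)$ whose last entry lies outside $A \dotplus B$.

\begin{proof}[{Proof of Theorem~\textup{\ref{thm:two}}}]
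  Embed $\Z_n$ in $\C^\times$. We shall in fact work with arbitrary finite sets $A, B \subseteq \C^\times$, of sizes $a$ and $b$. Let $C = \{xy \colon x \in A,\ y \in B,\ x \ne y\}$, and call $x \in A \cap B$ \emph{special} if $x^2 \notin C$. Assume that there is a special element and that $|C| \le d$, where $d = a+b-4$. It suffices to show that $|C| = d$ and that there are exactly four special elements, which have the form $\pm x_1, \pm x_2$.

  Let $q(X) = \sum_k q_kX^k$ be a polynomial of degree at most $d$ whose set of nonzero roots is $C$. Let $f(X) = \sum_i f_iX^i = \prod_{x \in A}(1-X/x)$. Let $w$ be the weight function of $B$, and write $h_k = h_k(B)$ and $N_i = q_{b-3+i}$. For $j \ge 0$, Lemma~\ref{lem:Lagrange} gives
  \[
  P_j(X) := X^{3-b}\sum_{y \in B} w(y) \, y^j q(Xy) = \sum_i N_i h_{i+j-2} X^i.
  \]
  An element $x \in A$ is special if and only if $P_0(x) \ne 0$. Since $(y-x)q(xy) = 0$ on $A \times B$, the Laurent polynomial $P_{j+1}-XP_j$ is divisible by $f$. Its exponents lie between $1-j$ and $a$, so the quotient has the form $\sum_{t=0}^{j-1} r_{j,t}X^{-t}$. Comparing coefficients, we get
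  \begin{equation}
    \label{eq:rows}
    N_ih_{i+j-1} - N_{i-1}h_{i+j-3} = \sum_{t=0}^{j-1} r_{j,t}f_{i+t}
  \end{equation}
  for all $j \ge 0$ and $i \in \Z$. We refer to this equation as $\langle j,i \rangle$. Writing $P_0 = \sum_i \varphi_iX^i$, the equations with $j \le 1$ say that
  \begin{equation}
    \label{eq:phi}
    \varphi_i = N_ih_{i-2} = N_{i+1}h_i \qquad \text{and} \qquad N_ih_i = \varphi_{i-2}+r_{1,0}f_i.
  \end{equation}

  If $i$ is the least index with $\varphi_i \ne 0$, then $N_ih_i \ne 0$ and $\varphi_{i-2} = 0$. Hence $r_{1,0} \ne 0$. Thus $P_2-XP_1$ has degree $a$, which forces $\deg q = d$. As we could have taken $q$ of degree $|C|$, this proves that $|C| = d$.

  By $\langle 1,0 \rangle$, we have $N_0 = r_{1,0} \ne 0$. The same fact, applied to the pair $(B^{-1},A^{-1})$ and the polynomial $X^dq(1/X)$, shows that $N_2 = q_{d-(a-3)} \ne 0$. Multiplying both $A$ and $B$ by $c \in \C^\times$ multiplies $N_2/N_0$ by $c^{-4}$ and does not affect what we want to prove. So, after also rescaling $q$, we may assume that $N_0 = r_{1,0} = 1$ and $N_2 = -1$.

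  We next determine the coefficients in~\eqref{eq:rows} for $j \le 4$. The equations $\langle 0,i \rangle$ and $\langle 1,i \rangle$ with $i \in \{1,2,3\}$ show that $h_2 \ne 0$ and, with $\theta = 1/h_2$,
  \[
  N_1 = h_1 = f_1 = 0, \qquad N_3 = -\theta, \qquad f_2 = -1/\theta, \qquad f_3 = -\theta h_3.
  \]
  Equations $\langle 2,0 \rangle$, $\langle 2,1 \rangle$, and $\langle 2,-1 \rangle$ give $r_{2,0} = 0$ and $r_{2,1} = N_{-1} = \theta$. Put
  \[
  \tau = N_{-2}, \qquad \kappa = (1+\tau)/\theta, \qquad \xi = \kappa-\theta.
  \]
  The equations $\langle 3,i \rangle$ with $-2 \le i \le 1$ give $r_{3,2} = \tau$, $r_{3,1} = 0$, $r_{3,0} = \xi$, and $\tau f_3 = 0$. Hence, for every $i$,
  \begin{align}
    N_{i+1}h_{i+2} &= N_ih_i+\theta f_{i+2}, \label{eq:row2} \\
    N_ih_{i+2} &= N_{i-1}h_i+\xi f_i+\tau f_{i+2}. \label{eq:row3}
  \end{align}
  Eliminating $h_4$ between $\langle 2,3 \rangle$ and $\langle 3,2 \rangle$ yields $\theta^2(1-\tau)f_4 = 1-\theta\xi$.

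  Suppose for a moment that $\tau \ne 0$. Then $f_3 = h_3 = 0$, and the equations $\langle 4,i \rangle$ with $-2 \le i \le 1$ give $r_{4,2} = r_{4,0} = 0$ and
  \[
  r_{4,1} = 1-\tau+r_{4,3}/\theta = 1+\theta r_{4,3}f_4.
  \]
  Therefore $(1-\tau)r_{4,1} = 1-\tau+r_{4,3}(1-\theta\xi)/\theta = r_{4,1}-\xi r_{4,3}$, that is, $\tau r_{4,1} = \xi r_{4,3}$. We conclude that, for every $i$,
  \begin{equation}
    \label{eq:row4}
    N_{i+1}h_{i+4} = N_ih_{i+2}+\frac{r_{4,3}}{\tau}\,(\xi f_{i+2}+\tau f_{i+4}) \qquad \text{if $\tau \ne 0$.}
  \end{equation}

  Now let $\tau$ be arbitrary again, and define
  \[
  D_i = N_i-\kappa N_{i+1}+N_{i+2} \qquad \text{and} \qquad z_i = f_i+\varphi_{i-2}-\kappa\varphi_i+\varphi_{i+2}.
  \]
  By~\eqref{eq:phi}, we have $D_ih_i = z_i$. By~\eqref{eq:phi}, \eqref{eq:row2}, and~\eqref{eq:row3},
  \begin{align*}
    N_ih_{i+2} &= \varphi_{i-4}+f_{i-2}+\kappa f_i+\tau f_{i+2}, \\
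    N_{i+1}h_{i+2} &= \varphi_{i-2}+f_i+\theta f_{i+2}, \\
    N_{i+2}h_{i+2} &= \varphi_i+f_{i+2},
  \end{align*}
  and so $D_ih_{i+2} = z_{i-2}$.

  We claim that all $z_i$ vanish. Otherwise, let $i$ be the least index with $z_i \ne 0$. Then $D_i$ and $h_i$ are nonzero. Since $D_ih_{i+2} = z_{i-2} = 0$ and $D_{i+2}h_{i+4} = z_i$, we have $h_{i+2} = 0$ and $h_{i+4} \ne 0$. By~\eqref{eq:phi}, it follows that $\varphi_{i+2} = 0$, $N_{i+2} = 0$, and $f_{i+2} = -\varphi_i$. Then~\eqref{eq:row2} gives $N_ih_i = \theta\varphi_i$, and so
  \[
  z_i = N_ih_i-\kappa\varphi_i = -\xi\varphi_i = \xi f_{i+2}.
  \]
  In particular $\varphi_i \ne 0$, and hence $N_{i+1} \ne 0$. Equation~\eqref{eq:row3} with $i+2$ in place of $i$ gives $\xi f_{i+2}+\tau f_{i+4} = 0$, so $\tau \ne 0$. But now~\eqref{eq:row4} gives $N_{i+1}h_{i+4} = 0$, a contradiction.

  The claim means that $X^2f(X) = -(X^4-\kappa X^2+1)P_0(X)$. Since the roots of $f$ are simple, $X^4-\kappa X^2+1$ has four distinct roots, and they are precisely the elements of $A$ at which $P_0$ does not vanish. So these four roots are the special elements, and they come in two opposite pairs.
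\end{proof}

Before proving Theorem~\ref{thm:EH}, we record an elementary fact that is essentially contained in~\cite{Ga}.

\begin{lem}
  \label{lem:half}
  Let $H$ be a cyclic group of even order and let $c = 2a \ne 0$, where $a \in H$. There is a set $A_0 \subseteq H$ with $|A_0| = |H|/2+1$ and $0, c \notin \rs{2}A_0$ if and only if $c$ has odd order.
\end{lem}

\begin{proof}
  Join two distinct elements of $H$ if their sum is $0$ or $c$. We are asking for an independent set of size $|H|/2+1$. The graph is a union of two matchings, so its components are paths and even cycles. The four solutions of $2x \in \{0,c\}$ have degree one and all other vertices have degree two, so there are exactly two paths. The component of such a solution $x$ is $x+\langle c \rangle$. Hence the independence number is $|H|/2+1$ if $c$ has odd order, and $|H|/2$ otherwise.
\end{proof}

\begin{proof}[{Proof of Theorem~\textup{\ref{thm:EH}}}]
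  Call $(n,m)$ \emph{exceptional} if $e \nmid m-1$ and $e \notin \{4,8,16,\ldots\}$. The minimum is clearly at most $\rho(n,m)$, and an interval shows that it is at most $2m-3$.

  Suppose that $(n,m)$ is exceptional. Then $e$ and $n$ are even and $2m-2 = (2t+1)e$ for some $t \ge 0$. We want an $m$-element set with $|\rs{2}A| \le 2m-4$. We may assume that $2m-2 \le n$, since otherwise $n \le 2m-4$. If $m$ is even, let $A$ be the preimage of $\{0, \ldots, m/2-1\} \subseteq \Z_{n/2}$. Then $|2A| = 2m-2$, and neither $0$ nor $m-2$ lies in $\rs{2}A$. If $m$ is odd, then $4$ divides $e$, so $e$ has an odd prime factor. Let $H$ be the subgroup of order $e$, choose a nonzero $c \in H$ of odd order, and take $A_0$ from Lemma~\ref{lem:half}. The set
  \[
  A = A_0 \cup (1+H) \cup \dots \cup (t+H)
  \]
  has $m$ elements. The cosets $H, 1+H, \ldots, 2t+H$ are distinct and cover $2A$, so $0, c \notin \rs{2}A$ and $|\rs{2}A| \le (2t+1)e-2 = 2m-4$.

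  For the lower bound, let $A$ be an $m$-element set with $|\rs{2}A| < \rho(n,m)$ and $|\rs{2}A| \le 2m-4$. Then $\rs{2}A \ne 2A$. By Theorem~\ref{thm:two}, we have $|\rs{2}A| = 2m-4$, the number $n$ is even, and $2A \setminus \rs{2}A$ consists of two elements $2a$ and $2a'$ with $a, a' \in A$, each having exactly two representations. We must show that $(n,m)$ is exceptional. This is clear if $m$ is even, as then $e \equiv 2 \pmod 4$. So let $m$ be odd.

  Let $H = \Stab(2A)$. By Theorem~\ref{thm:Kneser}, $2m-2 = 2|A+H|-|H|$ is an odd multiple of $|H|$. Hence $4$ divides $|H|$, $|H|$ divides $e$, and $e \nmid m-1$. Moreover, the set $E = (A+H) \setminus A$ has $|H|/2-1 > 0$ elements. By the pigeonhole principle, $2a$ has at least
  \[
  2|A \cap (a+H)|-|H| = |H|-2|E \cap (a+H)|
  \]
  representations. As it has only two, $E \subseteq a+H$. Likewise $E \subseteq a'+H$, so $a+H = a'+H$. After a translation, $a = 0$ and $a' \in H$. Lemma~\ref{lem:half} applied to $A \cap H$ shows that $2a'$ has odd order. Thus $e$ has an odd prime factor, and $(n,m)$ is exceptional.
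\end{proof}

\section{Concluding remarks}

We have solved Problem~\ref{prob:main} and found the minimum number of sums of two distinct elements in every cyclic group. Our proofs embed the group in $\C^\times$, so they say nothing about non-cyclic groups. There, the restricted $3$-critical number is known asymptotically~\cite{HaRe}. It would be interesting to decide whether $\rs{3}A \ne 3A$ implies $3|A| \le |G|+9$ in every abelian group $G$ of odd order.

The restricted $k$-critical number of $\Z_n$ for $k \ge 4$ also remains open in general, and Theorem~\ref{thm:three} has no direct analogue in this range. Indeed, let $H$ be a subgroup of index $3$ and let $A = H \cup \{1\}$. Then $A$ has more than $n/3$ elements, far more than $n/k$, but $\rs{k}A$ misses the coset $2+H$, which is contained in $kA$. A structural theorem for longer sums would have to allow for cosets that contain only a few elements of $A$.

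\end{document}
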